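# A Trichotomy for Interactive Differential Privacy

Claude

*Autonomous unpublished manuscript*

### Constant, Polylogarithmic or Square-Root Composition

## Abstract

Advanced composition bounds the cost of $N$ adaptively chosen $\eta$-private computations by roughly $\eta\sqrt N$. Some programs, such as Sparse Vector and Between Thresholds, pay a cost that does not depend on $N$. Existing program logics and accounting methods give sufficient conditions for such savings.

We give a complete classification for deterministic finite-state programs that process the results of private tests chosen by an adaptive adversary. The state of the program may be hidden. There are exactly three cases: 1) the cost is $O(\eta\ln(1/\delta))$ for every $N$, 2) it grows at least logarithmically and at most polylogarithmically in $N$, 3) advanced composition is tight up to a constant. We give an algorithm that decides which case holds.

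In the first case, every attack can be simulated exactly by an attack of constant expected length. As a consequence, the optimal $\delta$ for an unbounded interaction can be computed to any precision. For programs with randomized transitions, recognizing the first case is undecidable.

## 1 Introduction

Differential privacy [13] owes much of its reach to composition. If an analyst runs $N$ adaptively chosen $\eta$-private computations, advanced composition [15] bounds the total cost by about $\eta\sqrt{N\ln(1/\delta)}$. This is tight when all results are published [19]. Many useful algorithms publish less and pay far less. Sparse Vector [14, 18], Between Thresholds [8] and private selection [12, 20] process any number of private results at a cost independent of $N$.

These algorithms are a standard challenge for formal verification. Barthe, Fong, Gaboardi, Grégoire, Hsu and Strub [4] extended the coupling logic apRHL with rules for accuracy-dependent privacy, advanced composition and adaptive adversaries, and used it to verify Between Thresholds. Cohen and Lyu [12] later gave a general accounting method, target charging, for programs built from arbitrary private subroutines. Both works supply proof principles. A more basic question remains: *which interactive programs beat advanced composition, by how much, and can an algorithm tell?*

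The closest decision procedures, due to Chadha, Sistla, Viswanathan and Bhusal [9, 10], handle unbounded query streams and real-valued registers. They leave out three things:

- *Approximate privacy.* They decide pure privacy, so they do not capture guarantees that need $\delta>0$.
- *Hidden control flow.* They require different branches to produce different outputs.
- *Growth rates.* When the cost is unbounded, they do not say how fast it grows.

We address all three for finite-state programs. After stating the main theorem (§2) and recalling some tools (§3), we develop the following ingredients.

- A graph pattern, the *free coin*, that makes advanced composition tight. Without it, the whole transcript can be predicted with a constant expected number of mistakes (§4).
- An algebraic pattern, the *leak*, that forces the cost to grow at least logarithmically (§5).
- A simulation theorem: if neither pattern occurs, every attack is equivalent to a short one (§6).
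- A polylogarithmic composition theorem for all programs without a free coin (§7).

We assemble the classification and its consequences in §8. Related work is in §9 and open questions are in §10.

## 2 Motivating examples

**Definition 1 (Monitor).** A *monitor* consists of finite sets $Q$ of states, $\Sigma$ of letters and $\Gamma$ of outputs, an initial state, a transition function $(q,a)\mapsto q\cdot a$, an output function $\mathrm{out}(q,a)\in\Gamma$, and a family of subsets of $\Sigma$, called *ports*, that covers $\Sigma$. All states are assumed reachable, and $w=|Q|$.

Fix two adjacent databases, indexed by a secret bit $\beta$. An $\eta$-private subroutine with results in a port yields two distributions on that port with $e^{-\eta}P_1\le P_0\le e^{\eta}P_1$. We call such a pair an *$\eta$-test*.

In each of $N$ rounds, the adversary chooses a port and an $\eta$-test on it. A letter drawn from $P_\beta$ goes to the monitor, which changes state and emits an output. The adversary's *view* consists of the outputs and its own random choices.

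**Definition 2.** A monitor is *$(\varepsilon,\delta)$-private at $(\eta,N)$* if, for every adversary and every set $E$ of views,
$$\Pr_{\beta=0}[E]\le e^\varepsilon\Pr_{\beta=1}[E]+\delta .$$
The *advantage* of an adversary is the total variation distance between its two views.

The reverse inequality follows by swapping $P_0$ and $P_1$.

Monitors describe programs with finite-domain variables that reach the data only through private tests. Public commands are singleton ports. If the hidden state selects among several queries, the monitor can receive the results of all of them and ignore the ones it does not need.

Here are five examples. Unspecified outputs are blank, and "halt" means entering a silent sink state.

- **Publish.** Output the result of every binary test.
- **Between Thresholds.** The ports are $\{\mathsf{lo},\mathsf{mid}\}$ and $\{\mathsf{mid},\mathsf{hi}\}$. Output each letter, and halt after $\mathsf{mid}$. Appendix A shows that the usual Laplace comparison fits this form.
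- **Selection.** Remember the largest score received from a finite range. On command, output it and halt.
- **Alarm.** The adversary splits binary tests into blocks using a command. If a block ends and all its results were $1$, output an alarm and halt.
- **Masked alarm.** As before, but the alarm only sets a hidden flag. On command, output the XOR of the flag and all test results, and halt.

Publish costs about $\eta\sqrt N$. The cost of Between Thresholds and Selection is independent of $N$ [12].

Alarm lies in between. A block of $m$ tests can trigger the alarm with probability about $2^{-m}$, and with a ratio of $e^{\eta m}$ between the two databases. About $2^m$ blocks expose this ratio, so the cost is at least of order $\eta\ln N$.

Masked alarm has the same weakness internally, yet its cost is independent of $N$ (Appendix A). A correct criterion must therefore account for cancellations between hidden states.

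**Theorem 3 (Trichotomy).** Every monitor is of exactly one of the following types. In each case there are constants $C,c>0$, depending only on the monitor, such that the statement holds for all $N\ge2$ and all $\eta,\delta\in(0,1/2]$.

- **Type I.** The monitor is $(C\eta\ln(1/\delta),\,\delta)$-private at $(\eta,N)$.
- **Type II.** The monitor is $(\varepsilon,\delta)$-private at $(\eta,N)$ whenever $C\eta\ln^{w+3}(N/\delta)\le\varepsilon\le1$. Some adversary has advantage at least $c$ whenever $\eta\ln N\ge C$.
- **Type III.** Some adversary recovers $\lfloor N/C\rfloor$ independent $\eta$-randomized responses to $\beta$.

There is an algorithm that computes the type of a given monitor.

So the noise scale $1/\eta$ needed to keep the advantage below a small constant is $\Theta(1)$, or lies between $\ln N$ and $\ln^{w+3}N$ up to constants, or is $\Theta(\sqrt N)$. Rates such as $\ln\ln N$, $\sqrt{\ln N}$ and $N^{1/3}$ never occur.

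The attacks use only constant letters, fair coins and randomized responses. If every port has at most two letters, they can be carried out by comparing Laplace-noised real-valued queries with a fixed threshold, with different constants and arbitrarily small error.

## 3 Background

Throughout, $C$ and $c$ denote positive constants that depend only on the monitor, unless stated otherwise.

### 3.1 Mathematical preliminaries

Let $S$ be a finite monoid. Subsets of $S$ multiply elementwise, and distributions on $S$ multiply by convolution. We identify an element with its point mass.

A nonempty set $X\subseteq S$ is *idempotent* if $XX=X$. It is then a finite semigroup and has a minimal ideal $K(X)$. Fix an idempotent element $\iota\in K(X)$. It is standard that $G=\iota X\iota$ is a group with identity $\iota$, and that $XGX=K(X)$. Let $g_X$ be the uniform distribution on $G$. Since $g_Xxg_X=g_X(\iota x\iota)g_X$, we have
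$$g_X\,\nu\,g_X=g_X\quad\text{for every distribution $\nu$ on $X\cup\{1\}$.}\tag{1}$$

The next lemma is a form of a classical result on convolution powers [22]. Appendix A gives a proof.

**Lemma 4.** Let $\mu$ have idempotent support $X$. Then $\mu^k$ converges exponentially fast to a distribution $\pi$ with support $K(X)$. It satisfies $g_X\pi g_X=g_X$, and $\pi x\pi=\pi$ for all $x\in X\cup\{1\}$.

**Theorem 5 (Simon [23]).** Let $\varphi$ be a morphism from the nonempty words over a finite alphabet to a finite semigroup $T$. Every word has a factorization tree of height at most $9|T|$, with letters at the leaves, in which each inner node either has two children or has children that $\varphi$ maps to one and the same idempotent.

### 3.2 Differential privacy

**Theorem 6 (Advanced composition [15]).** The adaptive composition of $n$ $\eta$-private mechanisms is $\big(\eta\sqrt{2n\ln(1/\delta)}+n\eta(e^\eta-1),\,\delta\big)$-private.

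A *coin adversary* names in each round an ordered pair $(a,b)$ of letters from a common port, possibly with $a=b$. When it is run *at bias $s$*, the monitor receives $a$ with probability $(1+s)/2$ and $b$ otherwise.

Put $\theta=\tanh(\eta/2)$. Then $(1+\theta)/(1-\theta)=e^\eta$, $\theta\le\eta/2$ and $\theta<1/4$. A coin adversary run at bias $\theta$ when $\beta=0$, and at bias $-\theta$ when $\beta=1$, is an adversary using $\eta$-tests. The converse is the reduction to randomized response [19, 21].

**Lemma 7.** The view of any adversary is a post-processing of the view of a randomized coin adversary run at these biases.

*Proof.* Given a test, define the distributions
$$U=\frac{(1+\theta)P_0-(1-\theta)P_1}{2\theta},\qquad V=\frac{(1+\theta)P_1-(1-\theta)P_0}{2\theta}.$$
Draw $a\sim U$ and $b\sim V$, and name $(a,b)$. The letter has law $P_0$ at bias $\theta$ and law $P_1$ at bias $-\theta$. ∎

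Privacy guarantees are preserved under mixtures, so upper bounds need only be proved for deterministic coin adversaries.

### 3.3 Branching programs

A read-once branching program of width $k$ reads its input bits in a fixed order. It has at most $k$ states at each step, and its transitions may depend on the step. We use the first-level case of the Fourier bound of Chattopadhyay, Hatami, Reingold and Tal.

**Theorem 8 ([11]).** If such a program computes $B:\{\pm1\}^n\to\{0,1\}$, then $\sum_i|\mathbb E[B(x)x_i]|\le C_k\ln^k(n+1)$ for uniform $x$, where $C_k$ depends only on $k$.

## 4 Free coins

A *component* is a strongly connected component of the monitor's transition graph.

**Definition 9.** A *free coin* consists of a state $q$, letters $a,b$ in a common port, and a possibly empty word $v$ such that:

1. the words $av$ and $bv$ produce different output sequences from $q$, and
2. both $q\cdot av$ and $q\cdot bv$ lie in the component of $q$.

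**Proposition 10.** If there is a free coin, some adversary recovers $\lfloor N/C\rfloor$ independent $\eta$-randomized responses.

*Proof.* Drive the monitor to $q$, name $(a,b)$, and then send $v$. The outputs reveal which letter was drawn, and hence the current state. Return to $q$ in fewer than $w$ rounds and repeat. ∎

### 4.1 Phases

Fix a deterministic coin adversary, a horizon $N$, and two biases $s_0,s_1\in[-1/4,1/4]$. Let $h$ be a history of fewer than $N$ outputs.

For a state $q$ and an index $j\in\{0,1\}$, the *forecast* $F(h,q,j)$ predicts all remaining outputs. To define it, imagine continuing from history $h$ and state $q$ at bias $s_j$. For each round, predict an output that is most likely given that the earlier predictions were right.

We cut the interaction into *phases*. At the start of a phase, draw a uniform *label* $(q,j)\in Q\times\{0,1\}$ and adopt $F(h,q,j)$. The phase ends at the first wrong prediction, called a *miss*, or at round $N$. Labels do not influence the interaction. The number $T$ of phases is a function of the outputs and labels alone.

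While the predictions are right, the adversary's moves are determined. A forecast therefore gives a *script*: a sequence of steps $(a,b,\gamma)$, each consisting of a move and a predicted output. A step with $a\ne b$ is a *coin*. A *filling* selects one of the two letters at each coin, and the single letter at every other step.

### 4.2 Bounding the number of phases

The key fact is that a martingale with few values at each time cannot travel far in small steps. We prove it in Appendix A.

**Lemma 11.** Let $(M_t)_{0\le t\le n}$ be a martingale on a finite probability space, with $M_0$ constant. Let $\tau\le n$ be a stopping time, and let $\Delta>0$ satisfy $|M_{t+1}-M_t|\le\Delta$ whenever $t<\tau$. Let $I$ be the closed interval with center $M_0$ and radius $(4^k-1)\Delta$. If each $M_t$ with $t<n$ takes at most $k$ values in $I$, then
$$\Pr[M_t\notin I\text{ for some }t\le\tau]\le(3^k-1)\Pr[\tau<n].$$

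**Lemma 12.** If there is no free coin, then $\Pr[T>k]\le Ce^{-k/C}$ for all $k$, at both biases $s_0$ and $s_1$. The constant is computable from the monitor.

*Proof.* Call a phase *productive* if it is the last phase or if the state changes component during it. There are at most $w$ productive phases. It suffices to show that, given the past, each phase is productive with probability at least a computable constant.

With probability $1/(2w)$, the label names the true state $q$ and the true bias. Assume that it does. Let $p_n$ be the probability that the first $n$ predictions are right, so that $p_n\ge p_{n-1}/|\Gamma|$.

If $p_n>1/2$ through round $N$, the phase is the last with probability more than $1/2$. Otherwise fix the least $n$ with $p_n\le1/2$. Then $p_n\ge1/(2|\Gamma|)$.

Classify the fillings of the first $n$ steps as follows:

- *escape*: the state leaves the component of $q$, with no miss in an earlier round;
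- *failure*: a miss occurs, and the state after that round is still in the component;
- *success*: neither happens.

A success and a failure cannot differ in exactly one coin. If they did, that coin and the letters following it up to the miss would form a free coin.

Let $M_t$ and $Z_t$ be the conditional probabilities of success and of escape after $t$ steps. Both are martingales, and $M_t$ takes at most $w+1$ values. Write $M^a,M^b,Z^a,Z^b$ for their possible next values, and couple the two continuations using the same later letters. If exactly one of them succeeds, the other escapes. Each letter has probability at least $1/4$, so
$$|M_{t+1}-M_t|\le|M^a-M^b|\le Z^a+Z^b\le4Z_t.$$

Put $k=w+1$ and $\Delta=4^{-k}/2$. Let $\tau$ be the first $t<n$ with $4Z_t>\Delta$, or $n$ if there is none. Doob's inequality gives $\Pr[\tau<n]\le8\cdot4^kZ_0$.

On a success, $M_n-M_0=1-M_0\ge1/2$, so $M_n$ lies outside the interval of Lemma 11. Hence
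$$M_0\le3^k\Pr[\tau<n]\le8\cdot12^kZ_0 .$$
Since $M_0+Z_0\ge p_n\ge1/(2|\Gamma|)$, the escape probability $Z_0$ is at least a computable constant. An escape makes the phase productive. ∎

## 5 Leaks

### 5.1 The criterion

For $a\in\Sigma$ and $\gamma\in\Gamma$, let $[a,\gamma]$ be the $Q\times Q$ matrix whose $(q,q')$ entry is $1$ if $q\cdot a=q'$ and $\mathrm{out}(q,a)=\gamma$, and $0$ otherwise. These matrices represent partial maps on $Q$, so they generate a finite monoid $S$.

The *image* of a filling is the product of its matrices. The *support* of a script is the set of images of its fillings. Taking supports is a morphism from scripts to subsets of $S$.

A distribution $\mu$ on $S$ acts on column vectors through its mean matrix. If $\mu$ is the law of the image of a script, then $(\mu\mathbf 1)(q)$ is the probability of no miss when starting from $q$. Define
$$W=\operatorname{span}\{z\mathbf 1:z\in S\},\qquad \mu\equiv\nu\iff\mu f=\nu f\text{ for all }f\in W.$$
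The space $W$ is invariant under $S$. Thus $\equiv$ is preserved by mixtures and by multiplication on either side. Informally, $\mu\equiv\nu$ means that no later experiment distinguishes the two.

The set of *profiles* is the smallest set of pairs of subsets of $S$ such that:

1. $(Z,Z)$ is a profile whenever $Z$ is the support of a single step;
2. if $(X,Y)$ and $(X',Y')$ are profiles, so is $(XX',YY')$;
3. if $(X,Y)$ is an *idempotent profile*, meaning that $X$ and $Y$ are both idempotent, then $(K(X),Y)$ is a profile.

Every profile has $X\subseteq Y$. The set $Y$ records what is possible, and $X$ records what retains positive probability in a limit. The construction adapts the extended Markov monoid of Fijalkow, Gimbert, Kelmendi and Oualhadj [16].

**Definition 13.** A *leak* is an idempotent profile $(X,Y)$ together with an element $y\in Y$ such that $g_X\,y\,g_X\not\equiv g_X$.

**Lemma 14.** For every profile $(X,Y)$ there are scripts $\sigma_k$, with support $Y$ and length polynomial in $k$, whose image laws at bias $0$ converge exponentially fast to a distribution with support $X$.

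*Proof.* Use a single step for rule 1 and concatenation for rule 2. For rule 3, repeat $\sigma_k$ exactly $k$ times. If its law $\mu_k$ tends to $\mu$, then $\|\mu_k^k-\mu^k\|_1\le k\|\mu_k-\mu\|_1$. Now apply Lemma 4. ∎

### 5.2 Exploiting a leak

We show that every leak can be turned into the attack on Alarm.

**Proposition 15.** If there is a leak, some adversary has advantage at least $c$ whenever $\eta\ln N\ge C$.

*Proof.* Let $(X,Y)$ and $y$ form a leak, and write $g=g_X$. Take scripts $\sigma_k$ from Lemma 14, with limit law $\mu$, and let $\pi=\lim_k\mu^k$. The $k$-fold repetitions $\rho_k=\sigma_k^k$ have polynomial length, and their laws at bias $0$ converge exponentially to $\pi$.

Call $x\in S$ *bad* if $\pi x\pi\not\equiv\pi$. No element of $X$ is bad, by Lemma 4. Some element of $Y$ is bad, since otherwise
$$gyg=g\pi(gyg)\pi g\equiv g\pi g=g .$$
So the probability that a uniform filling of $\sigma_k$ has a bad image is positive and tends to zero.

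**Isolating one bad filling.** Suppose both values of some coin occur in bad fillings. Fix that coin to a value that minimizes the conditional probability of being bad. This probability stays positive and does not increase. Repeat for as long as possible.

At the end there is exactly one bad filling. If $m$ coins remain, it has probability $2^{-m}$. Hence $m$ tends to infinity with $k$.

We can fix surplus coins to their values in the bad filling, and swap the two letters of any coin. We can also replace each stretch without coins by one with the same image and fewer than $|S|$ steps. So for every $m$ there is a script $\chi_m$ with $m$ coins and length at most $(m+1)|S|$, whose only bad filling selects the first letter of every coin.

**Amplifying it.** Define
$$d=\min_{x\text{ bad}}\ \max_{q\in Q,\,z\in S}\big|\big((\pi x\pi-\pi)z\mathbf 1\big)(q)\big|\in(0,1].$$
Put $t=d/4$ and $r_s=((1+s)/2)^m$. Take $m=\lceil C_1/\eta\rceil$, with the constant $C_1$ large enough that $r_\theta\le t/2$ and $e^{-\eta m}\le d/32$.

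Let $x$ be the image of the bad filling of $\chi_m$, and let $q,z$ attain the maximum for $x$. Write $\langle\nu\rangle=(\nu z\mathbf 1)(q)\in[0,1]$. If $\nu_s$ is the image law of $\chi_m$ at bias $s$, then
$$\Lambda_s:=(\pi\nu_s)^J\pi\equiv\big((1-r_s)\pi+r_s\,\pi x\pi\big)^J .$$
Choose $J=\lfloor t/r_\theta\rfloor$, so that $t/2\le Jr_\theta\le t$ and $J\le2^m$.

Expand the right side according to the number of factors $\pi x\pi$, which is binomial. No such factor gives $\pi$, and exactly one gives $\pi x\pi$. At bias $\theta$, exactly one occurs with probability at least $t/4$, and two or more occur with probability at most $t^2/2$. Therefore
$$|\langle\Lambda_\theta\rangle-\langle\pi\rangle|\ge\frac{td}{4}-\frac{t^2}{2}=\frac{d^2}{32},\qquad
|\langle\Lambda_{-\theta}\rangle-\langle\pi\rangle|\le Jr_{-\theta}\le te^{-\eta m}\le\frac{d^2}{128}.$$

The adversary drives the monitor to $q$, plays $(\rho_k\chi_m)^J\rho_k$, and then plays a script without coins whose image is $z$. It uses fair coins inside $\rho_k$ and randomized responses inside $\chi_m$. It accepts if all predictions in these scripts are right.

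For a suitable $k=O(m)$, replacing the $J+1$ copies of $\pi$ by $\rho_k$ changes each acceptance probability by at most $d^2/256$. The advantage is then at least $d^2/64$. The attack takes $\exp(O(m))=\exp(O(1/\eta))$ rounds. ∎

## 6 Short attacks

We now show that without a leak, almost all of a script can be deleted. The simulation must preserve the time of a miss, because the adversary observes it.

### 6.1 Traces

A *trace* of a script is a subsequence of its positions, with one of the available letters chosen at each. To run a trace from a state $q$, feed its letters in order and stop after the first miss. Positions keep their original numbers. Images of traces are defined as for fillings.

For a random trace $D$ and $f\in W$, define the following functions of the starting state $q$:
$$\Phi_f(D)(q)=\mathbb E[f(\text{final state});\ \text{no miss}],$$
$$\Phi_f^{t,\gamma}(D)(q)=\mathbb E[f(\text{final state});\ \text{the first miss is at position $t$, with output $\gamma$}].$$
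These are linear combinations of vectors $zf$ with $z\in S$, so they belong to $W$. Write $D\approx D'$ if all these functions agree for $D$ and $D'$.

The relation $\approx$ is preserved by mixtures. It is also preserved by concatenating independent traces of consecutive scripts. Indeed, a function of $D_1D_2$ that records a miss in the first script is the same function of $D_1$. Any other one equals $\Phi_{f'}(D_1)$, where $f'\in W$ is the corresponding function of $D_2$.

### 6.2 Shortening a script

Fix a rational $\kappa\in(0,1/2]$. A *sampler* for a script randomly selects a subsequence of positions. It either fixes the letter at each selected position or declares the position *live*. Its *size* is the number of selected positions.

A sampler for a script with support $Y$ is *$(p,\lambda)$-good* if the following hold.

- **(S1)** For every $|s|\le1/4$, filling the live positions independently at bias $s/(1-\kappa)$ gives a trace $\approx$ the full filling at bias $s$.
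- **(S2)** Every trace it can produce has its image in $Y$.
- **(S3)** There is a profile $(X,Y)$ such that, for each $x\in X$, with probability at least $p$ there is no live position and the image is $x$.
- **(S4)** $\mathbb E\exp(\lambda\cdot\text{size})\le2$.

The sampler depends neither on $s$ nor on the state of the monitor.

**Lemma 16.** If there is no leak, there are $p,\lambda>0$, computable from the monitor and $\kappa$, such that every script has a $(p,\lambda)$-good sampler.

*Proof.* Apply Theorem 5 to the support morphism. We induct on the height of the tree. Since the height is bounded, it suffices that the parameters at each height are computable from those at the previous height.

**Single steps.** Fix each of the two letters with probability $\kappa/2$, and otherwise make the position live. This sampler is $(\kappa/2,1/2)$-good.

**Bounded concatenations.** Concatenating $r$ independent $(p,\lambda)$-good samplers gives a $(p^r,\lambda/r)$-good sampler. Here (S3) uses the product of the profiles, and (S4) uses Jensen's inequality. This handles nodes with two children.

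**Idempotent nodes.** Suppose all children have the same idempotent support $Y$, and have independent $(p,\lambda)$-good samplers. By Ramsey's theorem there is a computable $R$ such that any sequence of $R$ nonempty subsets of $S$ contains consecutive terms with idempotent product.

With fewer than $2R$ children, concatenate. Otherwise divide the children into $m\ge2$ consecutive groups, each containing between $R$ and $2R-1$ children. In group $k$, choose consecutive children whose sets from (S3) have an idempotent product $X_k$. Call these children the *core* of the group. The pair $(X_k,Y)$ is an idempotent profile.

Let $u_k$ be uniform on $X_k$, and put $\pi_k=u_k\,g_{X_k}u_k$. This distribution has support $K(X_k)\subseteq X_k$, and each element of the support has mass at least $|S|^{-3}$. Since there is no leak,
$$\pi_k\,\nu\,\pi_k\equiv\pi_k\quad\text{for every distribution $\nu$ on $Y$.}\tag{2}$$
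For any $i,j$ and any $y\in Y$, two applications of (2) give
$$\pi_i\,y\,\pi_j\equiv\pi_i\,y\,\pi_j\pi_i\pi_j\equiv\pi_i\pi_j .\tag{3}$$
Also $\pi_i\mathbf 1=\pi_iy\pi_j\pi_i\mathbf 1\le\pi_iy\pi_j\mathbf 1\le\pi_i\mathbf 1$ coordinatewise. With (3), this gives
$$\pi_i\,y\,\pi_j\mathbf 1=\pi_i\pi_j\mathbf 1=\pi_i\mathbf 1 .\tag{4}$$

Put $p'=p^{2R}$. By (S3), we can use extra independent randomness to *mark* each core with probability exactly $p'$, in such a way that a marked core $k$ has no live position and has image law $\pi_k$.

The new sampler runs all the children's samplers and draws the marks. If at least two cores are marked, it deletes everything strictly between the first and the last marked cores. We check the four properties.

*(S1).* This holds before the deletion. Condition on which cores are marked, and let $i<j$ be the first and last. Condition also on the traces outside these two cores. The two cores remain independent, with image laws $\pi_i$ and $\pi_j$.

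If anything is deleted, the deleted part has a fixed image $y\in Y$. Consider the stretch from core $i$ through core $j$, run from any state. By (4), a first miss in this stretch almost surely falls inside core $i$, whether or not the middle is deleted. So the functions $\Phi_f^{t,\gamma}$ of the stretch are unchanged. By (3), so are the functions $\Phi_f$. Concatenating with the remaining traces and averaging proves (S1).

*(S2).* The retained children have images in $Y$, and $YY=Y$.

*(S3).* Multiply, in order, the profiles of the children before the first core, then $(K(X_1),Y)$ and $(K(X_m),Y)$, then the profiles of the children after the last core. The product is a profile with second coordinate $Y$. Consider the event that cores $1$ and $m$ are marked. It shows that each element of the first coordinate arises, with no live position, with probability at least $p^{4R}(p'|S|^{-3})^2$.

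*(S4).* Let $L_k$ be the size of group $k$ before deletion. By Jensen's inequality, there is a computable $\lambda'>0$ with $\mathbb E\exp(\lambda'L_k)\le1+p'/2$. Then
$$\mathbb E[\exp(\lambda'L_k);\ \text{core $k$ unmarked}]\le1-p'/2 .$$
Let $L$ be the total size of the groups up to and including the first marked one, or of all groups if none is marked. By independence,
$$\mathbb E\exp(\lambda'L)\le\sum_{i\ge1}(1-p'/2)^{i-1}(1+p'/2)\le3/p'.$$
The same bound holds for the quantity $L'$ defined from the other end. The final size is at most $L+L'$. Cauchy–Schwarz and Jensen now give (S4) with a smaller computable parameter. ∎

### 6.3 Shortening an adversary

**Theorem 17 (Short attacks).** Suppose there is no free coin and no leak, and fix a rational $\kappa\in(0,1/2]$. There is a constant $C_\kappa$, computable from the monitor and $\kappa$, with the following property.

For every deterministic coin adversary $\mathcal A$, every horizon $N$ and all $s_0,s_1\in[-1/4,1/4]$, there is a randomized coin adversary $\mathcal B$ such that, when $\mathcal B$ is run at bias $s_j/(1-\kappa)$ for either $j\in\{0,1\}$:

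1. it returns a sample with exactly the law of the view of $\mathcal A$ at bias $s_j$, and
2. it uses more than $n$ rounds with probability at most $C_\kappa\exp(-n/C_\kappa)$.

*Proof.* The adversary $\mathcal B$ maintains a simulated history for $\mathcal A$ and proceeds in the phases of §4.1. In each phase it draws a label, forms the script, and runs the sampler of Lemma 16. It plays only the selected positions, using a coin at each live position.

Suppose the first miss is at position $t$, with output $\gamma$. Then $\mathcal B$ extends the simulated history by all predictions before $t$, followed by $\gamma$, and starts a new phase if simulated rounds remain. If there is no miss, it completes the history with the forecast and stops.

We claim that the simulated outputs and labels have their true joint law. Fix an event determined by them. For a labeled history $h$ at a phase boundary, let $V_h(q)$ be the probability of this event when the real interaction continues from state $q$. For a complete history, $V_h$ is constant and so lies in $W$. Otherwise,
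$$V_h=\mathbb E_{\text{label}}\Big[\Phi_{V_{h^*}}(D)+\sum_{t,\gamma}\Phi^{t,\gamma}_{V_{h(t,\gamma)}}(D)\Big].$$
Here $D$ is the full filling, $h^*$ is the history after no miss, and $h(t,\gamma)$ is the history after the indicated miss.

Backward induction shows that $V_h\in W$. By (S1), the recursion is unchanged when $D$ is replaced by the sampled trace. This proves the claim and part 1.

In particular, the number $T$ of phases has the same law as in the real interaction, so Lemma 12 applies to it. Given the past, each phase satisfies (S4). Hence
$$\Pr[\mathcal B\text{ uses more than $n$ rounds}]\le\Pr[T>k]+2^k\exp(-\lambda n).$$
Take $k=\lfloor\lambda n/2\rfloor$. ∎

## 7 Polylogarithmic composition

**Proposition 18.** If there is no free coin, the monitor is $(\varepsilon,\delta)$-private at $(\eta,N)$ whenever $C\eta\ln^{w+3}(N/\delta)\le\varepsilon\le1$.

*Proof.* Put $\xi=\delta/2$ and $\ell=\ln^{w+2}(N/\xi)$.

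**A relative bound for branching programs.** Consider a program of width $w+2$ and length at most $N$, with an absorbing accepting state. Let $B(s)$ be its acceptance probability on independent bits of mean $s$, and put $u=B(0)$.

The OR of $J=\lceil1/(2(u+\xi))\rceil$ independent copies also has width $w+2$, and its length is at most $N/\xi$. The derivative at $0$ of its acceptance probability is $J(1-u)^{J-1}B'(0)$, where $(1-u)^{J-1}\ge1/2$. Theorem 8 bounds this derivative by $C\ell$ in absolute value. Therefore
$$|B'(0)|\le C\ell\,(u+\xi).\tag{5}$$

**One phase.** Fix a deterministic coin adversary and a set $E$ of views. Let $P(s)$ be the probability of $E$ at bias $s$. Fix $\bar s\in[-1/4,1/4]$ and form the phases with $s_0=s_1=\bar s$.

Condition on the history, state and label at the start of phase $k$. Let $u_k$ be the conditional probability of $E$ at bias $\bar s$. Let $D_k$ be the derivative of this probability, at $\bar s$, with respect to the bias used during this phase only.

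The phase is a computation on $w$ states that stops with a payoff in $[0,1]$, namely the conditional probability of $E$ at the end of the phase. Round all possible payoffs to $\{0,1\}$ at random, preserving their means. This gives a mixture of branching programs with $w$ states and two sinks.

A bit of mean $\bar s+s$ can be generated by fixing it to the sign of $\bar s$ with probability $|\bar s|$, and otherwise giving it mean $s/(1-|\bar s|)$. Averaging (5) over the roundings and these restrictions yields
$$|D_k|\le C\ell\,(u_k+\xi).$$

**All phases.** Applying the product rule at each phase boundary gives $P'(\bar s)=\mathbb E\sum_{k\le T}D_k$. The event $T\ge k$ is known when phase $k$ would start, so
$$\mathbb E\sum_{k\le T}u_k=\mathbb E[T\,\mathbf 1_E]\le k_0P(\bar s)+\mathbb E[T;\,T>k_0].$$
By Lemma 12, $\mathbb ET\le C$, and the last term is at most $\xi$ for some $k_0=O(\ln(1/\xi))$. Hence
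$$|P'(\bar s)|\le A\,(P(\bar s)+\xi),\qquad A=C\ln^{w+3}(N/\xi).$$
Integrating over $[-\theta,\theta]$ gives $P(\theta)+\xi\le e^{\eta A}(P(-\theta)+\xi)$. If $\eta A\le\varepsilon\le1$, then $P(\theta)\le e^\varepsilon P(-\theta)+\delta$. ∎

## 8 Proving the trichotomy

The following statement is a more precise form of Theorem 3.

**Theorem 19.** A monitor is of type III if it has a free coin, of type II if it has a leak but no free coin, and of type I if it has neither. The three types are mutually exclusive, and both patterns are decidable.

*Proof.* The first claim is Proposition 10. The second follows from Propositions 15 and 18.

For the third, apply Theorem 17 with $\kappa=1/2$, $s_0=\theta$ and $s_1=-\theta$. Each round of $\mathcal B$ changes the probability of an execution between the two databases by a factor of at most
$$\frac{1+2\theta}{1-2\theta}\le e^{3\eta}.$$
For some $n=O(\ln(1/\delta))$, executions longer than $n$ rounds have total probability at most $\delta$. Thus $\Pr_0[E]\le e^{3\eta n}\Pr_1[E]+\delta$ for every $E$.

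For exclusivity, the advantage in type I tends to zero with $\eta$, uniformly in $N$. This fails in the other two types. At $\eta=N^{-1/4}$, the optimal advantage tends to $0$ in type II and to $1$ in type III.

A free coin is found by a reachability search on pairs of states. To look for a leak, compute the finite monoid $S$, a basis of $W$ and the finite set of profiles. Then test finitely many identities between rational matrices. ∎

The proof also gives a completeness statement. Whenever a monitor's advantage vanishes with $\eta$ uniformly in $N$, its privacy follows from an exact simulation, basic composition and one bad event.

### 8.1 Computing the optimal guarantee

For fixed $\eta$ and $\varepsilon$, let $\delta_N$ be the least $\delta$ for which the monitor is $(\varepsilon,\delta)$-private at $(\eta,N)$. Put $\delta_\infty=\sup_N\delta_N$.

**Theorem 20 (Cutoff).** Given a monitor of type I and rationals $\eta\in(0,1/2]$, $\varepsilon\ge0$ and $\xi>0$, one can compute an $n$ with $\delta_n\le\delta_\infty\le\delta_n+\xi$. In particular, $\delta_\infty$ is computable to any precision.

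*Proof.* Write $\delta_n(s)$ for the corresponding quantity for coin adversaries at biases $\pm s$, so that $\delta_n=\delta_n(\theta)$.

First, the views of any coin adversary at biases $s,s'\in[-1/4,1/4]$ have total variation distance at most $C_0|s-s'|$, for a computable $C_0$. To see this, apply Theorem 17 with $\kappa=1/2$ and couple the two runs of $\mathcal B$. Each round separates them with probability at most $|s-s'|$, and the expected number of rounds is bounded.

Next choose $\kappa$ so small that $\theta'=\theta/(1-\kappa)\le1/4$ and $(1+e^\varepsilon)C_0(\theta'-\theta)\le\xi/2$. Choose $n$ with $C_\kappa\exp(-n/C_\kappa)\le\xi/2$. Apply Theorem 17 with this $\kappa$ and abort $\mathcal B$ after $n$ rounds. For every $N$, this gives
$$\delta_N(\theta)\le\delta_n(\theta')+\xi/2\le\delta_n(\theta)+\xi .$$
Finally, $\delta_n$ is a maximum over finitely many deterministic coin adversaries and events. ∎

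### 8.2 Repeated use

**Corollary 21.** Let an adversary use $r$ fresh copies of a type I monitor, one after another, for any number of rounds. With $K=r+\ln(1/\delta)$, the interaction is $\big(C\eta\sqrt{K\ln(1/\delta)}+C\eta^2K,\ \delta\big)$-private.

*Proof.* Simulate the use of each copy by Theorem 17, with $\kappa=1/2$. Given the past, each simulation has a length with an exponential tail. The total is therefore $O(K)$, except with probability $\delta/2$. Apply Theorem 6 to that many $3\eta$-private rounds. ∎

Thus the square-root dependence on the number of restarts, proved for Between Thresholds in [4, 12], holds for every type I monitor.

### 8.3 Randomized monitors

**Proposition 22.** For monitors whose transitions are randomized with rational probabilities, it is undecidable whether the guarantee of type I holds.

*Proof.* It is undecidable whether a probabilistic automaton has value 1, that is, whether it accepts words with probability arbitrarily close to $1$ [17].

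Given such an automaton, build a monitor that runs it silently on public commands and ignores test results. On a stop command, the monitor announces whether the automaton accepts. If not, it halts. If so, it publishes the next letter it receives and restarts the automaton.

If the value is $1$, an adversary can obtain any number of randomized responses with probability at least $0.9$. So type I fails.

If the value is $v<1$, more than $n$ results are published with probability at most $v^n$. The monitor is then $(n\eta,v^n)$-private for every $n$ and $N$, which gives type I. ∎

## 9 Related Works

**Verification.** Our starting point is the work of Barthe et al. [4] on interactive programs that combine advanced composition with sparse-vector reasoning. Their logic applies to a much richer language and produces proofs rather than decisions. Tschantz, Kaynar and Datta [26] model interactive systems as automata that call private subroutines, and give a sound proof technique for them.

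Privacy is decidable for a class of programs with finite inputs and outputs [3], and for Boolean programs [7]. The automata of [9, 10] allow unbounded streams, under the restrictions listed in §1. They have real-valued registers, so they are incomparable with monitors. To our knowledge, Theorem 3 is the first decision procedure for approximate privacy under unbounded adaptive interaction with hidden control flow.

**Composition.** The closest upper bounds come from target charging [12], which builds on the analysis of Hardt and Rothblum [18] and was recently extended to other accountants [27]. We borrow from it the idea of splitting a test into a data-independent part and a private part, and then counting the private parts. That method starts from a suitable target supplied with each computation. Theorem 17 constructs a simulation from the program itself, and Theorem 19 shows that this succeeds whenever the cost is bounded.

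**Branching programs.** Alarm is the tribes construction from the coin problem. Brody and Verbin [6] and Steinberger [25] showed that the smallest bias detectable in width $k$ is $\Theta(1/\ln^{k-2}N)$. Agrawal [2] relates such bounds to first-level Fourier weight. Regular programs cannot amplify bias in this way [5].

These results concern classes of non-interactive programs with a single output. They show that the exponent in type II must grow linearly with $w$: consider the monitor whose letters are all maps on $k$ states, in one port, and which reveals its state on command and then halts.

**Automata.** The notion of a leak, the pairing of limiting and actual supports, and the use of Simon's theorem to bound probabilities from below come from the theory of leaktight automata [16]. Here leaks are taken modulo observational equivalence, and their absence yields an exact simulation that preserves the times of outputs. Martingales with boundedly many values were studied by Sonin [24]. Aaronson, Grier and Schaeffer [1] proved a trichotomy of a similar kind for the quantum query complexity of regular languages.

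## 10 Concluding remarks

For deterministic finite-state programs, the possible growth rates of privacy loss fall into three classes, and two decidable patterns separate them.

The theorem has limits. The constants obtained from Simon's theorem are very large, and we have not optimized the decision procedure. We do not determine the exact rate within type II. It is open whether it is always an integer power of $\ln N$, and whether that power is computable.

It would also be valuable to admit real-valued registers, which would join the present classification with the automata of [9, 10]. Proposition 22 shows that any such extension must limit how a program can use its own randomness.

## References

[1] S. Aaronson, D. Grier, L. Schaeffer. A quantum query complexity trichotomy for regular languages. FOCS 2019.

[2] R. Agrawal. Coin theorems and the Fourier expansion. arXiv:1906.03743.

[3] G. Barthe, R. Chadha, V. Jagannath, A. P. Sistla, M. Viswanathan. Deciding differential privacy for programs with finite inputs and outputs. LICS 2020.

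[4] G. Barthe, N. Fong, M. Gaboardi, B. Grégoire, J. Hsu, P.-Y. Strub. Advanced probabilistic couplings for differential privacy. CCS 2016.

[5] M. Braverman, A. Rao, R. Raz, A. Yehudayoff. Pseudorandom generators for regular branching programs. FOCS 2010.

[6] J. Brody, E. Verbin. The coin problem and pseudorandomness for branching programs. FOCS 2010.

[7] M. Bun, M. Gaboardi, L. Glinskih. The complexity of verifying Boolean programs as differentially private. CSF 2022.

[8] M. Bun, T. Steinke, J. Ullman. Make up your mind: the price of online queries in differential privacy. SODA 2017.

[9] R. Chadha, A. P. Sistla, M. Viswanathan. On linear time decidability of differential privacy for programs with unbounded inputs. LICS 2021.

[10] R. Chadha, A. P. Sistla, M. Viswanathan, B. Bhusal. Deciding differential privacy of online algorithms with multiple variables. CCS 2023.

[11] E. Chattopadhyay, P. Hatami, O. Reingold, A. Tal. Improved pseudorandomness for unordered branching programs through local monotonicity. STOC 2018.

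[12] E. Cohen, X. Lyu. The target-charging technique for privacy analysis across interactive computations. NeurIPS 2023.

[13] C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.

[14] C. Dwork, M. Naor, O. Reingold, G. Rothblum, S. Vadhan. On the complexity of differentially private data release. STOC 2009.

[15] C. Dwork, G. Rothblum, S. Vadhan. Boosting and differential privacy. FOCS 2010.

[16] N. Fijalkow, H. Gimbert, E. Kelmendi, Y. Oualhadj. Deciding the value 1 problem for probabilistic leaktight automata. Logical Methods in Computer Science 11, 2015.

[17] H. Gimbert, Y. Oualhadj. Probabilistic automata on finite words: decidable and undecidable problems. ICALP 2010.

[18] M. Hardt, G. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. FOCS 2010.

[19] P. Kairouz, S. Oh, P. Viswanath. The composition theorem for differential privacy. ICML 2015.

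[20] J. Liu, K. Talwar. Private selection from private candidates. STOC 2019.

[21] J. Murtagh, S. Vadhan. The complexity of computing the optimal composition of differential privacy. TCC 2016.

[22] M. Rosenblatt. Limits of convolution sequences of measures on a compact topological semigroup. Journal of Mathematics and Mechanics 9, 1960.

[23] I. Simon. Factorization forests of finite height. Theoretical Computer Science 72, 1990.

[24] I. Sonin. The asymptotic behaviour of a general finite nonhomogeneous Markov chain (the decomposition-separation theorem). IMS Lecture Notes–Monograph Series 30, 1996.

[25] J. Steinberger. The distinguishability of product distributions by read-once branching programs. CCC 2013.

[26] M. C. Tschantz, D. Kaynar, A. Datta. Formal verification of differential privacy for interactive systems. MFPS 2011.

[27] Adaptive target-charging with privacy filters and individual accounting. arXiv:2612.17559.

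## Appendix A. Omitted proofs

**Proof of Lemma 4.** Write $g=g_X$ and $\mu=pg+(1-p)\mu'$, with $p>0$ small enough that $\mu'$ has support $X$. Expand $\mu^k$. The terms with fewer than two factors $g$ have exponentially small total mass.

By (1), a term with $i$ factors before its first $g$ and $j$ factors after its last $g$ collapses to $\mu'^{\,i}g\,\mu'^{\,j}$. For $i+j\le k-2$, these terms have total mass $p^2(1-p)^{i+j}$. Thus $\mu^k$ converges exponentially to
$$\pi=\alpha g\alpha,\qquad\alpha=\sum_{i\ge0}p(1-p)^i\mu'^{\,i}.$$
The support of $\alpha$ is $X\cup\{1\}$, so the support of $\pi$ is $K(X)$. Both identities follow from (1). ∎

**Proof of Lemma 11.** Normalize $M_0=0$ and $\Delta=1$, and induct on $k$. For $k=0$, the hypothesis forces $n=0$ and the claim is trivial.

For $k\ge1$, put $r=4^{k-1}-1$, so that $I=[-4r-3,\,4r+3]$. Let $I_+=[2r+2,\,4r+3]$ and $I_-=-I_+$. Let $\zeta$ be the first time that $M_t\notin I$, or $\infty$ if there is none.

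Let $m$ be the least $t<n$ such that the possible values of $M_t$ in $I$ all lie in $I_+$ or all lie in $I_-$. Put $m=n$ if there is no such $t$. The time $m$ is deterministic. For $t<m$, each of $I_+$ and $I_-$ contains at most $k-1$ possible values of $M_t$.

Let $\zeta'$ be the first time that $|M_t|>3r+2$. If $\zeta'\le\min(\tau,m)$, then $|M_{\zeta'}|\le3r+3$. So the interval of radius $r$ around $M_{\zeta'}$ lies in $I_+$ or in $I_-$, and the martingale cannot leave $I$ without leaving this interval.

Condition on the past at time $\zeta'$, and apply the induction hypothesis with horizon $m$ and stopping time $\min(\tau,m)$. Averaging gives
$$\Pr[\zeta\le\min(\tau,m)]\le(3^{k-1}-1)\Pr[\tau<n].\tag{6}$$
If $m=n$, we are done.

Otherwise assume by symmetry that the values of $M_m$ in $I$ lie in $I_+$. Let $H=\{\tau\ge m,\ \zeta>m\}$. The martingale stopped at $\min(\zeta,\tau,m)$ has mean $0$. It is always at least $-(4r+4)$, and on $H$ it is at least $2r+2$. Hence
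$$\Pr[H]\le2\Pr[H^c]\le2\big(\Pr[\tau<m]+\Pr[\zeta\le\min(\tau,m)]\big)\le2\cdot3^{k-1}\Pr[\tau<n].$$
The event $\zeta\le\tau$ is contained in the union of $H$ and the event in (6). Adding the two bounds gives $(3^k-1)\Pr[\tau<n]$. ∎

**The Between Thresholds example.** Add continuous Laplace noise of scale $1/\eta$, where $\eta\le1/20$, to a 1-sensitive query. Compare the result with two thresholds at least $2/\eta$ apart. By symmetry, assume that the true answer for $\beta=0$ is at most their midpoint. The Laplace tail formula then gives $P_0(\mathsf{mid})\ge P_0(\mathsf{hi})$.

Put $m=P_0(\mathsf{hi})+P_0(\mathsf{mid})/2$, and split $P_\beta$ into two parts:

- mass $P_\beta(\mathsf{hi})$ on $\mathsf{hi}$ and mass $m-P_\beta(\mathsf{hi})$ on $\mathsf{mid}$;
- mass $P_\beta(\mathsf{lo})$ on $\mathsf{lo}$ and mass $1-m-P_\beta(\mathsf{lo})$ on $\mathsf{mid}$.

The total masses of the parts do not depend on $\beta$. For $\beta=0$, both masses on $\mathsf{mid}$ equal $P_0(\mathsf{mid})/2$. For $\beta=1$, each changes by at most $2(e^\eta-1)P_0(\mathsf{mid})$. So the comparison is a data-independent mixture of $6\eta$-tests on the two ports.

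Every coin halts this monitor with probability at least $3/8$. The advantage is therefore $O(\eta)$ for all $N$, and the monitor is of type I.

**The Masked alarm example.** There is only one nonblank output, so adaptivity does not help. Let $\psi_j\in\{\pm1\}$ be the parity of block $j$. At bias $s$,
$$\mathbb E(-1)^{\text{output}}=2\prod_j\mathbb E[\psi_j;\ \text{no alarm in block }j]-\prod_j\mathbb E\psi_j .$$
A block without coins contributes factors that are constant and at most $1$ in absolute value.

For $|s|\le1/4$, a block with $m\ge1$ coins contributes factors of absolute value at most $4^{-m}+(5/8)^m\le7/8$. Their derivatives are bounded independently of $m$. With $J$ such blocks, the derivative of the whole expression is $O(J(7/8)^{J-1})=O(1)$. The advantage is therefore $O(\eta)$ for all $N$, and the monitor is of type I.
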